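\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mtheorem}{Theorem}
\newtheorem{mproposition}[mtheorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Out}{\operatorname{Out}}
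\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\DI}{\operatorname{DI}}
\newcommand{\holim}{\operatorname*{holim}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\ev}{\mathrm{ev}}

\title[Noncompact centralizers]{$p$-Compact groups with noncompact centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The centralizer of a homomorphism $f\colon Y\to X$ of $p$-compact groups is the
loop space of $\Map(BY,BX)$ at $f$. Dwyer and Wilkerson proved that it is again
a $p$-compact group when $Y$ is toral, leaving the general case open. We show
that all homomorphisms out of $Y$ have $p$-compact centralizers if and only if
$p$ does not divide the order of the Weyl group of the identity component of
$Y$. The same condition is equivalent to the Krull--Schmidt property for the
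homotopy representations of $Y$. Counterexamples already arise from ordinary
representations of compact Lie groups, such as the seven-dimensional
irreducible representation of $SO(3)$ at the prime $2$, and there are similar
examples for all but finitely many Benson--Solomon fusion systems. The problem
parallels the one addressed by Henke and Lynd's construction of the centralizer of a
Benson--Solomon component.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper belongs to the program, begun by Dwyer and Wilkerson
\cite{DW94}, of rebuilding the theory of compact Lie groups from their
classifying spaces one prime at a time. A space is \emph{$\FF_p$-finite} if its
total mod $p$ cohomology is finite dimensional. A \emph{$p$-compact group} is
an $\FF_p$-finite loop space $X=\Omega BX$ whose classifying space $BX$ is
connected and $p$-complete. A \emph{homomorphism} $f\colon Y\to X$ is a pointed
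map $BY\to BX$, and it is a \emph{monomorphism} if the homotopy fibre of this
map is $\FF_p$-finite. Such objects have maximal tori and Weyl groups, and the
connected ones are classified by root data over $\ZZ_p$ \cite{AGMV08,AG09}. The
surveys \cite{Dwy98,Gro10} describe the theory.

Much of this structure is obtained from centralizers. The \emph{centralizer} of
$f\colon Y\to X$ is the loop space $C_X(f)$ with classifying space
\[
BC_X(f)=\Map(BY,BX)_f,
\]
the component of $f$ in the space of unpointed maps. Dwyer and Wilkerson showed
that $C_X(f)$ is a $p$-compact group whenever $Y$ is \emph{toral}, meaning that
its identity component is a $p$-compact torus. Since every centralizer in a
compact Lie group is compact, one is led to ask whether the restriction on $Y$
can be removed. We call this the \emph{centralizer problem}. The answer is
known to be positive for special maps, notably for equivalences, where the
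centralizer is the center \cite{JMO92,DW95}. To our knowledge, the general
problem has stayed open, and no homomorphism was known whose centralizer fails
to be $\FF_p$-finite.

A parallel difficulty is familiar for fusion systems, where a subsystem $\C$ of
$\F$ has a centralizer only in favorable circumstances. Henke and Lynd
\cite[Section~3]{HL22} overcome it when $\C$ is a subintrinsic maximal
Benson--Solomon component. Following Aschbacher \cite{Asc19}, they take as the
test for a centralizer that there be a unique largest subgroup centralizing
$\C$. They compare centralizing $\C$ with centralizing its Sylow subgroup by
way of a higher limit over the centric orbit category. To find the largest
subgroup, they generate $\C$ by an involution centralizer and one constrained
normalizer, and they split off the centralizer of the latter with Gasch\"utz's
theorem.

Here we take up the corresponding question for mapping spaces. The largest
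centralizing subgroup has an analogue in the maximal torus of $C_X(f)$, and the same orbit category
mediates between $Y$ and its Sylow subgroup. Generation by two local subsystems
resembles a homotopy pushout, and Gasch\"utz's theorem resembles an averaging
argument on loop spaces. The difference is that the test now usually fails, and
one can say exactly when.

A few more words are needed to state the result. A \emph{homotopy
representation} of $Y$ is a homotopy class of maps $BY\to BU(n)^\wedge_p$ for
some $n\geq 0$. Homotopy representations have direct sums. One of positive
dimension is \emph{indecomposable} if it is not a sum of two of positive
dimension. Each is a sum of indecomposables, and we call it \emph{uniquely
decomposable} if the summands are unique up to order.

\begin{mtheorem}\label{T:main}
Let $Y$ be a $p$-compact group with identity component $Y_0$. The following are
equivalent.
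\begin{enumerate}
\item $C_X(f)$ is a $p$-compact group for every $p$-compact group $X$ and every
homomorphism $f\colon Y\to X$.
\item Every monomorphism $Y\to U(n)^\wedge_p$ has an $\FF_p$-finite centralizer.
\item Every homotopy representation of $Y$ is uniquely decomposable.
\item The Weyl group of $Y_0$ has order prime to $p$.
\end{enumerate}
\end{mtheorem}

A nontrivial $2$-adic reflection group has even order. So at the prime $2$, the
toral groups are the only sources for which the theorem of Dwyer and Wilkerson
holds. The classification of $p$-compact groups enters the proof only through
the existence of a unitary embedding. When the source is a Lie group, the
offending maps can be taken to be ordinary representations.

\begin{mtheorem}\label{T:lie}
Let $G$ be a compact Lie group, and let $p$ divide the order of the Weyl group
of its identity component. There is a unitary representation $V_0$ of $G$ such
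that, for every representation $\varphi\colon G\to U(n)$ containing $V_0$, the
space $\Omega\Map(BG,BU(n)^\wedge_p)_{B\varphi}$ is not $\FF_p$-finite.
\end{mtheorem}

Our argument sees only a finite part of the Sylow subgroup. It therefore
applies to finite approximations of $p$-compact groups, of which the
Benson--Solomon systems are an instance.

\begin{mtheorem}\label{T:sol}
For all but finitely many isomorphism types of Benson--Solomon systems
$\F=\F_{\Sol}(q)$, there is a map $f\colon B\F\to BU(n)^\wedge_2$ such that
$\Omega\Map(B\F,BU(n)^\wedge_2)_f$ is not $\FF_2$-finite.
\end{mtheorem}

For $SO(3)$ we determine all centralizers in unitary groups. The full answer is
Theorem~\ref{T:so3}, and it yields the following concrete examples.

\begin{mproposition}\label{P:examples}
Let $p=2$.
\begin{enumerate}
\item[(a)] The irreducible representation of $SO(3)$ of dimension $n$ has an
$\FF_2$-finite centralizer if and only if $n\leq 5$. For $n=7$, the centralizer
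has the homotopy type of $((S^1)^3\times\Omega S^3)^\wedge_2$.
\item[(b)] There is a $25$-dimensional homotopy representation of
$SO(3)\times SO(3)$ whose centralizer has infinitely many components.
\end{enumerate}
\end{mproposition}

Several ingredients are borrowed. The implication from (4) to (1) in
Theorem~\ref{T:main} follows quickly from \cite{DW94} and the work of Broto and
M{\o}ller \cite{BM07} on coprime actions, so the substance of the theorem lies
in the converse. The splitting argument in Lemma~\ref{L:split} goes back to
Jackowski and Oliver \cite{JO96}; see \cite{LZ16} for a finer criterion and
\cite{CCM20} for the finite setting. Unique factorization is known to fail for
the fusion-invariant characters of some finite fusion systems \cite{CCo23}, and
homotopy representations in rank at most two were studied in \cite{NS13}. The
new points are the link between decompositions and finiteness of centralizers,
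and a uniform argument with Adams operations that rules out unique
decomposition whenever $p$ divides the order of the Weyl group.

The paper is laid out as follows. Section~\ref{S:prelim} collects background.
In Section~\ref{S:unique} we show that a homotopy representation with
$\FF_p$-finite centralizer is uniquely decomposable, and we draw a consequence
of unique decomposition for characters of the Sylow subgroup.
Section~\ref{S:modular} contradicts that consequence when an element acting
nontrivially on the torus is fused into the torus. The coprime case is treated
in Section~\ref{S:coprime}, where Theorem~\ref{T:main} is proved.
Theorems~\ref{T:lie} and~\ref{T:sol} are deduced in Section~\ref{S:lie}, and
Section~\ref{S:so3} contains the computation for $SO(3)$.

\section{Preliminaries}\label{S:prelim}

Fix a prime $p$. Completions are those of Bousfield and Kan \cite{BK72}, and
for a compact Lie group $H$ we abbreviate $(BH)^\wedge_p$ to $\hB H$. All
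pullbacks are homotopy pullbacks. The notation $C_X(f)$ is used for any map
$f\colon B\to BX$ from a connected space $B$.

\subsection{$p$-Compact groups}

A \emph{$p$-compact torus} is a $p$-compact group $\TT$ with
$B\TT\simeq\hB U(1)^r$ for some $r\geq0$. We use the following results of Dwyer
and Wilkerson.

\begin{theorem}\label{T:DW}
Let $f\colon Y\to X$ be a homomorphism of $p$-compact groups.
\begin{enumerate}
\item[(a)] If $Y$ is toral, for instance a finite $p$-group, then $C_X(f)$ is a
$p$-compact group.
\item[(b)] $f$ is a monomorphism if and only if $H^*(BY;\FF_p)$ is a finitely
generated $H^*(BX;\FF_p)$-module.
\item[(c)] $X$ has a maximal torus $B\TT\to BX$, and every homomorphism from a
$p$-compact torus to $X$ factors through it up to free homotopy. If $X$ is
connected, so does every homomorphism from a finite cyclic $p$-group.
\item[(d)] If $X$ is connected, then its Weyl group $W$ acts faithfully on
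$\pi_1(\TT)$, and
$H^*(BX;\ZZ_p)\otimes\QQ\cong (H^*(B\TT;\ZZ_p)\otimes\QQ)^W$. If moreover
$p\nmid |W|$, then $H^*(BX;\FF_p)\to H^*(B\TT;\FF_p)$ is injective.
\end{enumerate}
\end{theorem}
\begin{proof}
See \cite[5.1, 6.1]{DW94} for (a), \cite[9.11]{DW94} for (b), and
\cite[8.11, 8.13]{DW94} and \cite[3.11]{DW95} for (c). Part (d) is
\cite[9.7]{DW94}, together with the transfer \cite[9.13]{DW94} and the fact that
$X/\TT$ has Euler characteristic $|W|$ \cite[9.5]{DW94}.
\end{proof}

\begin{lemma}\label{L:finite}
If $f\colon B\to BX$ is a map such that $C_X(f)$ is $\FF_p$-finite, then
$C_X(f)$ is a $p$-compact group.
\end{lemma}
\begin{proof}
As $BX$ is local for mod $p$ homology, so are $\Map(B,BX)$ and its retract
$BC_X(f)$. The latter has finite fundamental group, so it is $p$-good
\cite[VII.5.1]{BK72}. A $p$-good local space is $p$-complete.
\end{proof}

\begin{lemma}\label{L:PW}
Every $p$-compact group $Y$ has a monomorphism to some $U(n)^\wedge_p$.
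\end{lemma}
\begin{proof}
For connected $Y$, this is \cite[Theorem~1.6]{AGMV08} when $p$ is odd, and it is
obtained in \cite{AG09} from \cite{Zie09} when $p=2$. In general (see also
\cite{CC17}), view $BY_0$ as a regular covering of $BY$ with group the finite
$p$-group $\pi=\pi_0(Y)$. Choose a monomorphism $BY_0\to\hB U(n)$ with $n\geq1$.
Its translates form a $\pi$-equivariant map $BY_0\to\prod_\pi\hB U(n)$, which is
a monomorphism by Theorem~\ref{T:DW}(b). On Borel constructions this gives a map
$BY\to\hB(U(n)\wr\pi)$ with the same homotopy fibre. Now compose with the
inclusion of $U(n)\wr\pi$ in $U(n|\pi|)$.
\end{proof}

\subsection{Homotopy fixed points}

Let $B'\to B$ be a connected regular covering with finite group $\Gamma$, let
$f\colon B\to BX$ be a map, and let $f'$ be its pullback to $B'$. Then
$\Map(B,BX)\simeq\Map(B',BX)^{h\Gamma}$, and $f'$ is a fixed point of $\Gamma$.
Taking loops at this point gives
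\begin{equation}\label{E:cover}
C_X(f)\simeq C_X(f')^{h\Gamma}.
\end{equation}
This is the homotopical form of the equation $C_G(H)=C_G(N)^{H/N}$ for a normal
subgroup $N$ of $H\leq G$.

\begin{lemma}\label{L:coprime}
Let $\Gamma$ be a finite group of order prime to $p$ acting on a connected
simple space $Z$ whose homotopy groups are $\ZZ_{(p)}$-modules. Then
$Z^{h\Gamma}$ is nonempty and connected, and $\pi_i(Z^{h\Gamma})$ maps
isomorphically onto $\pi_i(Z)^\Gamma$ for all $i\geq1$.
\end{lemma}
\begin{proof}
The groups $H^j(\Gamma;\pi_i(Z))$ vanish for $j>0$, so this follows by induction
up the Postnikov tower of $Z$.
\end{proof}

\subsection{Fusion systems over discrete $p$-toral groups}

A \emph{discrete $p$-toral group} $S$ is an extension of a finite $p$-group by a
normal subgroup $T\cong(\ZZ/p^\infty)^r$, its \emph{identity component}. It is a
countable union of finite $p$-groups. By a \emph{fusion system} we always mean a
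saturated fusion system $\F$ over such a group, equipped with a centric linking
system $\LL$, as in \cite{BLO07}. Finite $S$ is allowed. Set
$B\F=|\LL|^\wedge_p$, and let $\OO=\OO(\F^c)$ be the orbit category of
$\F$-centric subgroups. There is a structure map $BS\to B\F$.

\begin{theorem}[{\cite[4.4, 4.6, 6.3, 9.10, 10.7]{BLO07}}]\label{T:BLO}
The following hold.
\begin{enumerate}
\item[(a)] $|\LL|$ is $p$-good. It is the homotopy colimit of a functor
$\widetilde B$ on $\OO$ such that $\widetilde B(P)\to|\LL|$ is equivalent to
$BP\to BS\to|\LL|$ for each $P$.
\item[(b)] For $\varphi\in\Hom_\F(P,S)$, the maps $BP\to B\F$ induced by
$\varphi$ and by the inclusion are homotopic.
\item[(c)] If $G$ is a compact Lie group with maximal torus $\bar T$, then
$\hB G\simeq B\F$ for $\F=\F_S(G)$. Here $S\leq N_G(\bar T)$, the group
$T=S\cap\bar T$ is the $p$-power torsion in $\bar T$, and $S/T$ is a Sylow
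$p$-subgroup of $N_G(\bar T)/\bar T$.
\item[(d)] If $Y$ is a $p$-compact group, then $BY\simeq B\F$, where $S$ is a
discrete approximation to the $p$-normalizer of a maximal torus. The morphisms
of $\F$ are the homomorphisms between subgroups of $S$ that commute up to
homotopy with the maps to $BY$.
\end{enumerate}
\end{theorem}

The hypothesis on the Weyl group is used only through the next lemma.

\begin{lemma}\label{L:st}
In the situation of Theorem~\ref{T:BLO}(c) or (d), assume that $p$ divides the
order of the Weyl group $W_0$ of the identity component. Then some
$s\in S-C_S(T)$ is $\F$-conjugate to an element $t\in T$.
\end{lemma}
\begin{proof}
Consider (d). The group $S/T$ is a Sylow $p$-subgroup of the Weyl group $W$ of
$Y$, and $W_0$ is the kernel of $W\to\pi_0(Y)$ \cite[3.8]{MN94}. So there is
$s\in S$ mapping to a nontrivial element of $W_0$. By Theorem~\ref{T:DW}(d), $s$
does not centralize $T$. The map $B\langle s\rangle\to BY$ lifts to $BY_0$, and
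then to the maximal torus by Theorem~\ref{T:DW}(c). The lift is induced by a
homomorphism $\langle s\rangle\to T$, which lies in $\F$ by definition. In (c)
the argument is the same, since each element of a compact connected Lie group is
conjugate into $\bar T$.
\end{proof}

The following bound is well known. We recall how it follows from \cite{BLO07}.

\begin{lemma}\label{L:bounded}
There is an integer $d\geq1$ such that $\lim^j\Phi=0$ for all $j>d$ and all
contravariant functors $\Phi$ from $\OO$ to $\ZZ_{(p)}$-modules.
\end{lemma}
\begin{proof}
By \cite[3.2--3.4]{BLO07}, $\OO$ has a full subcategory $\OO^\bullet$ with
finitely many isomorphism classes whose inclusion has a left adjoint. Hence
restriction to $\OO^\bullet$ does not change higher limits of contravariant
functors. A functor on $\OO^\bullet$ has a finite filtration whose quotients are
each supported on one isomorphism class, and each quotient is the restriction
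of a functor on $\OO$ supported on the same class.

If $\Phi$ is supported on the class of $P$, then
$\lim^j\Phi\cong\Lambda^j(\Out_\F(P);\Phi(P))$ by \cite[5.4]{BLO07}. For a finite
group $\Gamma$, the groups $\Lambda^j(\Gamma;-)$ are computed, with a shift by
one, from the reduced chain complex of the poset of nontrivial $p$-subgroups
\cite[Theorem~1.2]{Gro02}. So they vanish when $p^j>|\Gamma|$. Only finitely
many finite groups $\Out_\F(P)$ are involved, and the lemma follows.
\end{proof}

\subsection{Homotopy representations}

Representations are complex and finite dimensional. Those of a discrete
$p$-toral group $P$ are unitarizable and are determined by their characters. If
$V$ contains the irreducible representation $\chi$ with multiplicity $n_\chi$,
then the group of unitary automorphisms of $V$ is $U_P(V)=\prod_\chi U(n_\chi)$.

\begin{lemma}\label{L:DZ}
For a discrete $p$-toral group $P$, the homomorphisms $P\times U_P(V)\to U(n)$
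induce a homotopy equivalence
\[
\coprod_V \hB U_P(V)\longrightarrow\Map(BP,\hB U(n)),
\]
where $V$ runs over the isomorphism classes of $n$-dimensional representations.
\end{lemma}
\begin{proof}
For finite $P$ this is the theorem of Dwyer and Zabrodsky \cite{DZ87}; see
\cite[Theorem~3.2]{JMO92}. In general, write $P$ as an increasing union of
finite subgroups $P_i$, so that the mapping space is the homotopy limit of the
spaces $\Map(BP_i,\hB U(n))$. Their components are simply connected. So the
components of the limit are the compatible sequences of classes of
representations of the $P_i$, that is, the classes of representations $V$ of
$P$. For each $V$, the descending chain of compact groups $U_{P_i}(V)$
stabilizes at $U_P(V)$.
\end{proof}

\begin{notation}\label{N:V}
For a connected space $B$, let $\V(B)=\coprod_{n\geq0}[B,\hB U(n)]$. Block sum
and tensor product of matrices give operations $\oplus$ and $\otimes$ on
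$\V(B)$, which is a commutative monoid under $\oplus$. We write $N\alpha$ for the
sum of $N$ copies of $\alpha$, and $C(\alpha)$ for the centralizer of $\alpha$.
For $\alpha\in\V(B\F)$ and $P\leq S$, let $\alpha_P$ be the representation of $P$
given by Lemma~\ref{L:DZ}. Let $\Irr(\alpha)$ be the set of irreducible
constituents of $\alpha_S$.
\end{notation}

Observe that a direct summand of a uniquely decomposable element of $\V(B)$ is
uniquely decomposable. Also, by Theorem~\ref{T:BLO}(b), the character of
$\alpha_S$ takes equal values on $\F$-conjugate elements.

Let $j$ be an integer prime to $p$. For a representation $V$ of $P$, let
$V^{(j)}$ be the twist of $V$ by an automorphism of $\CC$ that raises the
$p$-power roots of unity to their $j$th powers. Its character is
$g\mapsto\chi_V(g^j)$. Sullivan's unstable Adams operation $\psi^j$ is a self-map
of $\hB U(n)$ extending the $j$th power map of the maximal torus \cite{Sul74}. It
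acts on $\V(B)$ by composition. Restricting to cyclic subgroups of $S$, we see
that
\begin{equation}\label{E:adams}
(\psi^j\alpha)_S\cong(\alpha_S)^{(j)}\qquad\text{for all }\alpha\in\V(B\F).
\end{equation}

\subsection{Summary of notation}

The table lists the notation that recurs below.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|}
\hline
\textbf{Notation} & \textbf{Meaning}\\
\hline
$\hB H$ & the $p$-completion of $BH$\\
$S$, $T$ & a discrete $p$-toral group and its identity component\\
$U_P(V)$ & the unitary automorphisms of a representation $V$ of $P$\\
$\V(B)$ & the homotopy classes of maps $B\to\hB U(n)$, $n\geq0$\\
$BC(\alpha)$ & the component of $\alpha$ in $\Map(B,\hB U(n))$\\
$\alpha_P$ & the representation of $P\leq S$ underlying $\alpha$\\
$\Irr(\alpha)$ & the irreducible constituents of $\alpha_S$\\
\hline
\end{tabular}
\end{center}

\section{Centralizers and unique decomposition}\label{S:unique}

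For an ordinary representation, a decomposition into irreducible subspaces
amounts to a maximal torus in the centralizer. Enough of this correspondence
survives to turn the existence of a largest torus into a Krull--Schmidt theorem.

\begin{proposition}\label{P:KS}
Let $B$ be a connected space and $\alpha\in\V(B)$. If $C(\alpha)$ is
$\FF_p$-finite, then $\alpha$ is uniquely decomposable.
\end{proposition}
\begin{proof}
Let $\TT$ be any $p$-compact torus. Lemma~\ref{L:DZ}, applied to its discrete
approximation, identifies $\Map(B\TT,\hB U(n))$ with the disjoint union of the
spaces $\prod_\nu\hB U(n_\nu)$, where $\nu$ runs over $[B\TT,\hB U(1)]$ and
$\sum n_\nu=n$. Since $B$ is connected, each element of $\V(B\TT\times B)$
therefore has a unique expression
\begin{equation}\label{E:eigen}
\bigoplus_\nu\nu\otimes\gamma_\nu,\qquad\gamma_\nu\in\V(B),
\end{equation}
with almost all $\gamma_\nu$ zero.

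By Lemma~\ref{L:finite}, $C(\alpha)$ is a $p$-compact group. Fix a maximal torus
$i\colon B\TT\to BC(\alpha)$. Write its adjoint in the form \eqref{E:eigen}, and
let $\Sigma$ be the set of $\nu$ with $\gamma_\nu\neq0$.

Now let $\alpha=\alpha_1\oplus\dots\oplus\alpha_m$ with each $\alpha_j$
indecomposable. Let $\varepsilon_1,\dots,\varepsilon_m$ be the projections of
$\hB U(1)^m$ onto its factors. Then $\bigoplus_j\varepsilon_j\otimes\alpha_j$ is
adjoint to a map $\hB U(1)^m\to BC(\alpha)$. By Theorem~\ref{T:DW}(c), this map
is homotopic to $i\circ h$ for some $h\colon\hB U(1)^m\to B\TT$. Thus
\[
\bigoplus_{j}\varepsilon_j\otimes\alpha_j
=\bigoplus_{\nu\in\Sigma}(\nu\circ h)\otimes\gamma_\nu .
\]
By the uniqueness in \eqref{E:eigen}, each $\nu\circ h$ with $\nu\in\Sigma$ is
one of the $\varepsilon_j$, and $\alpha_j$ is the sum of those $\gamma_\nu$ for
which $\nu\circ h=\varepsilon_j$. As $\alpha_j$ is indecomposable, there is
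exactly one such $\nu$. So the $\alpha_j$ are the $\gamma_\nu$, $\nu\in\Sigma$, in
some order, and these do not depend on the chosen decomposition.
\end{proof}

For the rest of this section, $\F$ is a fusion system over $S$. The next lemma
passes from summands over $S$ to summands over $\F$ at the cost of taking a
multiple.

\begin{lemma}\label{L:split}
Let $\alpha,\beta\in\V(B\F)$ with $\Irr(\beta)\subseteq\Irr(\alpha)$. Then $\beta$
is a direct summand of $N\alpha$ for some $N\geq1$.
\end{lemma}
\begin{proof}
We may assume $\beta\neq0$. Let $a$ and $b$ be the dimensions of $\alpha$ and
$\beta$, let $d$ be as in Lemma~\ref{L:bounded}, and set $N=b+d$. Replace the map
\[
\hB U(b)\times\hB U(Na-b)\longrightarrow\hB U(b)\times\hB U(Na),
\qquad(x,y)\mapsto(x,x\oplus y),
\]
by a fibration $E\to D$. We must lift $(\beta,N\alpha)\colon B\F\to D$ to $E$. By
Theorem~\ref{T:BLO}(a), it is enough to do so over $|\LL|$, and the space of
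lifts over $|\LL|$ is $\holim_{P\in\OO^{\mathrm{op}}}Z(P)$. Here $Z(P)$ is the
fibre of
\[
\Map(\widetilde B(P),E)\longrightarrow\Map(\widetilde B(P),D)
\]
over the restriction of $(\beta,N\alpha)$.

Fix $P$, and let $a_\chi$ and $b_\chi$ be the multiplicities of an irreducible
representation $\chi$ of $P$ in $\alpha_P$ and $\beta_P$. If $b_\chi>0$, then
$a_\chi>0$ by hypothesis, and so $Na_\chi-b_\chi\geq N-b=d$. In particular,
$\beta_P$ has a complement in $N\alpha_P$, unique up to isomorphism. By
Lemma~\ref{L:DZ}, exactly one component of $\Map(\widetilde B(P),E)$ lies over
the given component of $\Map(\widetilde B(P),D)$, and
\[
Z(P)\simeq\prod_{b_\chi>0}\bigl(U(Na_\chi)/U(Na_\chi-b_\chi)\bigr)^\wedge_p .
\]
Each of these Stiefel manifolds is $2d$-connected. Hence $Z(P)$ is
$2d$-connected, and its homotopy groups are $\ZZ_p$-modules.

For a diagram of simply connected spaces, the obstructions to finding a point of
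the homotopy limit lie in the groups $\lim^{j+1}\pi_j(Z)$, $j\geq2$ \cite{Woj87}.
These vanish for $j\leq2d$ by connectivity, and for $j>2d$ by
Lemma~\ref{L:bounded}.
\end{proof}

\begin{lemma}\label{L:private}
Let $\alpha\in\V(B\F)$, and assume that $N\alpha$ is uniquely decomposable for
every $N\geq1$. If $\iota$ is an indecomposable summand of $\alpha$, then some
$\chi\in\Irr(\iota)$ lies in $\Irr(\iota')$ for no indecomposable summand
$\iota'\neq\iota$ of $\alpha$.
\end{lemma}
\begin{proof}
Write $\alpha=c\iota\oplus\gamma$, where $\gamma$ is a sum of indecomposables
different from $\iota$. By uniqueness, every indecomposable summand
$\iota'\neq\iota$ of $\alpha$ is a summand of $\gamma$. So if the lemma fails,
then $\Irr(\iota)\subseteq\Irr(\gamma)$, and $\iota$ is a summand of some
$N\gamma$ by Lemma~\ref{L:split}. Then $N\alpha$ has one decomposition with
exactly $Nc$ copies of $\iota$ and another with more, a contradiction.
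\end{proof}

\section{The modular case}\label{S:modular}

We work in this section under the following hypothesis.

\begin{hypothesis}\label{H:modular}
$S$ is a discrete $p$-toral group with identity component $T$, and $V$ is a
representation of $S$ that is faithful on $T$. Elements $s\in S-C_S(T)$ and
$t\in T$ are given.
\end{hypothesis}

The aim is to contradict Lemma~\ref{L:private} when $s$ and $t$ are fused. We
form a tensor product of many Adams twists of $V$, and we vary the exponents so
that one constituent stays in place. A summand that is detected by this
constituent must then stay in place as a whole. This will force all of its
weights to be trivial on $t$.

\begin{notation}\label{N:weights}
Write the torsion-free group $\Hom(T,\CC^\times)$ additively. Let $\Lambda$ be
the set of weights of $V$, and let $L$ be the subgroup generated by $\Lambda$. So
$L$ is free abelian of finite rank, and $S$ permutes $\Lambda$. Fix a finite
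subgroup $F\leq S$ with $s,t\in F$ and $S=TF$, and set
\[
e=|F|,\qquad m=e|\Lambda|,\qquad
K=\{k\in\ZZ^m\mid k_i\equiv1\bmod e\text{ for all }i\}.
\]
Fix $\lambda\in\Lambda^m$ in which each element of $\Lambda$ occurs exactly $e$
times. For $x\in\ZZ^m$, $\mu\in\Lambda^m$ and $k\in K$, set
\[
x\cdot\mu=\sum_{i}x_i\mu_i\in L,\qquad
A_\mu=\{x\in\ZZ^m\mid x\cdot\mu=0\},
\]
\[
V_k=V^{(k_1)}\otimes\dots\otimes V^{(k_m)}.
\]
Finally, fix a set $R$ of representatives for the $S$-orbits on $\Lambda^m$.
\end{notation}

Since $e$ is a power of $p$ and $e>1$, each $k_i$ is prime to $p$, so $V_k$ is
defined.

\begin{lemma}\label{L:pieces}
For $k\in K$, the weights of $V_k$ are the elements $k\cdot\mu$ with
$\mu\in\Lambda^m$. Moreover, there are decompositions of $S$-representations
\[
V_k\cong\bigoplus_{\mu\in R}M(k,\mu)
\]
such that $M(k,\mu)\cong M(k',\mu)$ whenever $k,k'\in K$ and
$k\cdot\mu=k'\cdot\mu$.
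\end{lemma}
\begin{proof}
For $\nu\in\Lambda$, let $V(\nu)$ be the weight space. It is a representation of
the stabilizer of $\nu$ in $S$, with character $\chi_\nu$ say. Then $V_k$ is the
direct sum of the nonzero subspaces
\[
V(k,\mu)=V(\mu_1)^{(k_1)}\otimes\dots\otimes V(\mu_m)^{(k_m)},
\qquad\mu\in\Lambda^m,
\]
and $T$ acts on $V(k,\mu)$ through $k\cdot\mu$. This gives the first statement.

The group $S$ permutes these subspaces as it permutes $\Lambda^m$. We may
therefore take $M(k,\mu)=\Ind_{S_\mu}^SV(k,\mu)$, where $S_\mu$ is the stabilizer
of the tuple $\mu$. As $T\leq S_\mu$, each element of $S_\mu$ has the form $ug$
with $u\in T$ and $g\in F\cap S_\mu$. Since $g^{k_i}=g$, the trace of $ug$ on
$V(k,\mu)$ is
\[
(k\cdot\mu)(u)\prod_i\chi_{\mu_i}(g^{k_i})=(k\cdot\mu)(u)\prod_i\chi_{\mu_i}(g).
\]
This depends on $k$ only through $k\cdot\mu$.
\end{proof}

\begin{notation}\label{N:choices}
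We make four further choices.
\begin{enumerate}
\item[(i)] For distinct $\mu,\eta\in\Lambda^m$, the solutions $x\in\ZZ^m$ of
$x\cdot\mu=x\cdot\eta$ form a subgroup of rank less than $m$. Finitely many such
subgroups cannot cover the coset $K$ of $e\ZZ^m$. Fix $k\in K$ such that
$\mu\mapsto k\cdot\mu$ is injective on $\Lambda^m$.
\item[(ii)] Fix a positive multiple $e'$ of $e$ such that the elements
$k\cdot\mu$ remain distinct modulo $e'L$. For $x\in\ZZ^m$, set
$k(x)=k+e'x\in K$.
\item[(iii)] Fix a finite subset $J\subseteq\ZZ^m$ that contains $0$ and a
generating set of each $A_\mu$. Set
$\Theta=\{k(x)\cdot\mu\mid x\in J,\ \mu\in\Lambda^m\}$.
\item[(iv)] Fix a finite subgroup $S^*$ with $F\leq S^*\leq S$ such that
distinct elements of the finite set $\Theta$ have distinct restrictions to
$T\cap S^*$.
\end{enumerate}
\end{notation}

None of these choices involves a fusion system. The reader interested only in
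Theorems~\ref{T:main} and~\ref{T:lie} may take $S'=S$ below and ignore $S^*$.

\begin{proposition}\label{P:modular}
Assume Hypothesis~\ref{H:modular}. Let $\F$ be a fusion system over a group $S'$
with $S^*\leq S'\leq S$, in which $s$ and $t$ are conjugate. Suppose that
$\rho\in\V(B\F)$ satisfies $\rho_{S'}\cong V|_{S'}$, and set
\[
\beta_x=\psi^{k(x)_1}\rho\otimes\dots\otimes\psi^{k(x)_m}\rho,
\qquad\alpha=\bigoplus_{x\in J}\beta_x .
\]
Then $N\alpha$ fails to be uniquely decomposable for some $N\geq1$.
\end{proposition}
\begin{proof}
Suppose that every $N\alpha$ is uniquely decomposable. By \eqref{E:adams}, we
have $(\beta_x)_{S'}\cong V_{k(x)}|_{S'}$. So by Lemma~\ref{L:pieces} and (iv),
each character of $T\cap S'$ occurring in $\alpha_{S'}$ is the restriction of a
unique element of $\Theta$. In this way we regard the weights of the summands of
$\alpha$ as elements of $\Theta$.

Choose an indecomposable summand $\iota$ of $\beta_0$ having $k\cdot\lambda$ as a
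weight. Let $H$ be the set of $\eta\in\Lambda^m$ such that $k\cdot\eta$ is a
weight of $\iota$. Then $\lambda\in H$, and $H$ accounts for all weights of
$\iota$. Let $\chi\in\Irr(\iota)$ be as in Lemma~\ref{L:private}, and fix
$\mu\in R$ such that $\chi$ occurs in $M(k,\mu)|_{S'}$.

\smallskip\noindent
\emph{Step 1:} We show that $\iota$ is a summand of $\beta_x$ for each
$x\in J\cap A_\mu$.

For such $x$ we have $k(x)\cdot\mu=k\cdot\mu$. Hence $M(k(x),\mu)\cong M(k,\mu)$
by Lemma~\ref{L:pieces}, and $\chi\in\Irr(\beta_x)$. So $\chi$ occurs in some
indecomposable summand of $\beta_x$. That summand is also a summand of $\alpha$,
and it equals $\iota$ by the choice of $\chi$.

\smallskip\noindent
\emph{Step 2:} We show that $A_\mu\subseteq A_\eta$ for each $\eta\in H$.

Let $x\in J\cap A_\mu$. By Step~1, $k\cdot\eta$ is a weight of $\beta_x$. So for
some $\eta'\in\Lambda^m$,
\[
k\cdot\eta=k(x)\cdot\eta'=k\cdot\eta'+e'(x\cdot\eta').
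\]
Reducing modulo $e'L$ gives $\eta'=\eta$ by (ii). Then $x\cdot\eta=0$, as $L$ is
torsion free. Since $J\cap A_\mu$ generates $A_\mu$, the claim follows.

\smallskip\noindent
\emph{Step 3:} We show that every weight of $\iota$ lies in $eL$.

Step~2 with $\eta=\lambda$ gives a surjection $\ZZ^m/A_\mu\to\ZZ^m/A_\lambda$. Its
target is isomorphic to $L$, because every element of $\Lambda$ occurs in
$\lambda$. Its source embeds in $L$, so is free of rank at most that of $L$.
Hence the surjection is an isomorphism, and $A_\mu=A_\lambda$.

Let $\eta\in H$. If $\lambda_i=\lambda_j$, then the difference of the $i$th and
$j$th standard basis vectors lies in $A_\lambda\subseteq A_\eta$, and so
$\eta_i=\eta_j$. Thus the indices fall into sets of size $e$ on each of which
$\eta$ is constant, and $\sum_i\eta_i\in eL$. As $k_i\equiv1\bmod e$ for all $i$,
also $k\cdot\eta\in eL$.

\smallskip\noindent
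\emph{Step 4:} We reach a contradiction.

The order of $t$ divides $e$, so $t$ acts trivially on $\iota_{S'}$ by Step~3.
The character of $\iota_{S'}$ has the same value at $s$ as at $t$. Hence $s$ acts
trivially too. But $s$ carries the weight space for $k\cdot\lambda$ to the weight
space for $k\cdot{}^s\lambda\in\Theta$. Therefore
$k\cdot{}^s\lambda=k\cdot\lambda$, and ${}^s\lambda=\lambda$ by (i). So $s$ fixes
every element of $\Lambda$. Since $V$ is faithful on $T$, it follows that $s$
centralizes $T$, contrary to Hypothesis~\ref{H:modular}.
\end{proof}

\section{The coprime case and the proof of Theorem~\ref{T:main}}\label{S:coprime}

When the Weyl group has order prime to $p$, the normalizer of the torus is the
only local subgroup that matters, and its centralizer can be split off from that
of the torus by averaging. Part (a) of the next lemma is due to Broto and
M{\o}ller \cite[Theorem~B]{BM07}, and part (b) to Dwyer and Wilkerson
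\cite{DW94}. We include short proofs of the statements in the form needed here.

\begin{lemma}\label{L:average}
Let $C$ be a $p$-compact group, and let a finite group $\Gamma$ act on $BC$
fixing the base point. Then $C^{h\Gamma}$ is $\FF_p$-finite if either
\begin{enumerate}
\item[(a)] $\Gamma$ has order prime to $p$, or
\item[(b)] $\Gamma$ is a $p$-group.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{(a)}: Let $C_0$ be the identity component of $C$. By
Lemma~\ref{L:coprime}, $C_0^{h\Gamma}$ is connected with homotopy groups
$\pi_i(C_0)^\Gamma$. It is the preimage of $C_0$ under the loop map
$C^{h\Gamma}\to C$. So it is the identity component of $C^{h\Gamma}$, and
$\pi_0(C^{h\Gamma})$ embeds in the finite group $\pi_0(C)$.

Order the elements of $\Gamma$, and define a self-map of $C_0$ by
$c\mapsto\prod_{g\in\Gamma}gc$. On $\pi_i(C_0)$ it induces $\sum_gg$, which is
the unit $|\Gamma|$ times the projection onto the invariants. The mapping
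telescope $Z$ of this self-map thus has homotopy groups $\pi_i(C_0)^\Gamma$, and
the composite $C_0^{h\Gamma}\to C_0\to Z$ is a weak equivalence. Hence
$H^*(C_0^{h\Gamma};\FF_p)$ is a quotient of $H^*(C_0;\FF_p)$, and so is finite
dimensional.

\textbf{(b)}: The Borel construction $(BC)_{h\Gamma}$ is $p$-complete by the
fibre lemma \cite[II.5.1, II.5.2]{BK72}, so it is the classifying space of a
$p$-compact group $C'$. The base point gives a section
$\sigma\colon B\Gamma\to BC'$. Since $(BC)^{h\Gamma}$ is the space of all
sections, there is a fibration sequence
\[
C^{h\Gamma}\longrightarrow C_{C'}(\sigma)\longrightarrow
\Omega\Map(B\Gamma,B\Gamma)_{\mathrm{id}}\simeq Z(\Gamma).
\]
Thus $C^{h\Gamma}$ is equivalent to a union of components of $C_{C'}(\sigma)$,
which is $\FF_p$-finite by Theorem~\ref{T:DW}(a).
\end{proof}

\begin{proposition}\label{P:coprime}
Let $f\colon Y\to X$ be a homomorphism of $p$-compact groups. If the Weyl group
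$W$ of $Y_0$ has order prime to $p$, then $C_X(f)$ is a $p$-compact group.
\end{proposition}
\begin{proof}
Let $\TT$ be a maximal torus of $Y_0$ and $\mathcal N$ its normalizer, so that
$B\TT\to B\mathcal N$ is a regular covering with group $W$. By
Theorem~\ref{T:DW}(d), $H^j(BY_0;\FF_p)$ embeds in
$H^j(B\mathcal N;\FF_p)=H^j(B\TT;\FF_p)^W$. On the other hand,
\[
\dim H^j(BY_0;\FF_p)\geq\dim_{\QQ_p}(H^j(B\TT;\ZZ_p)\otimes\QQ)^W
=\dim H^j(B\TT;\FF_p)^W,
\]
where the inequality comes from the same theorem and the equality holds because
$p\nmid|W|$. So $B\mathcal N\to BY_0$ is a mod $p$ equivalence.

Now \eqref{E:cover} gives
$C_X(f|_{Y_0})\simeq C_X(f|_{\mathcal N})\simeq C_X(f|_\TT)^{hW}$. This is a
$p$-compact group by Theorem~\ref{T:DW}(a), Lemma~\ref{L:average}(a) and
Lemma~\ref{L:finite}. By \eqref{E:cover} again,
$C_X(f)\simeq C_X(f|_{Y_0})^{h\pi_0(Y)}$. As $\pi_0(Y)$ is a finite $p$-group,
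Lemmas~\ref{L:average}(b) and~\ref{L:finite} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Clearly (1) implies (2), and (4) implies (1) by Proposition~\ref{P:coprime}. Fix
a monomorphism $\rho\in\V(BY)$ by Lemma~\ref{L:PW}.

Assume (2), and let $\alpha\in\V(BY)$. Then $\alpha\oplus\rho$ is the composite
of $(\alpha,\rho)$ with a block inclusion of unitary groups, so it is a
monomorphism by Theorem~\ref{T:DW}(b). By Proposition~\ref{P:KS} it is uniquely
decomposable, and hence so is its summand $\alpha$. This gives (3).

Finally, assume that (4) fails. Write $BY\simeq B\F$ as in
Theorem~\ref{T:BLO}(d). The restriction of $\rho$ to each subgroup of $S$ of
order $p$ is a monomorphism, so $V=\rho_S$ is faithful. With $s$ and $t$ from
Lemma~\ref{L:st}, Hypothesis~\ref{H:modular} holds. Now
Proposition~\ref{P:modular} with $S'=S$ shows that (3) fails.
\end{proof}

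\section{Lie groups and Benson--Solomon systems}\label{S:lie}

\begin{proof}[Proof of Theorem~\ref{T:lie}]
Take $\bar T$, $S$ and $\F$ as in Theorem~\ref{T:BLO}(c), so that
$\V(BG)=\V(B\F)$. Let $\rho$ be induced by a faithful unitary representation of
$G$, set $V=\rho_S$, and choose $s$ and $t$ by Lemma~\ref{L:st}.
Proposition~\ref{P:modular} with $S'=S$ gives an element $\beta=N\alpha$ of
$\V(BG)$ that is not uniquely decomposable. Its weights are integral
combinations of weights of $V$, so they extend to continuous characters of
$\bar T$.

Let $\chi\in\Irr(\beta)$, let $\nu$ be a weight of $\chi$, and let $\bar\nu$ be
its extension to $\bar T$. Then $\chi$ occurs in $\Ind_T^S\nu$, which is the
restriction to $S$ of $\Ind_{\bar T}^{\bar TS}\bar\nu$. Every continuous
representation of the closed subgroup $\bar TS$ is contained in the restriction
of a representation of $G$. So there is a representation $V_1$ of $G$ whose
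restriction to $S$ contains every member of $\Irr(\beta)$.

By Lemma~\ref{L:split}, there is a multiple $V_0$ of $V_1$ whose class in
$\V(BG)$ has $\beta$ as a summand. If $\varphi$ contains $V_0$, then $\beta$ is a
summand of $B\varphi$. So $B\varphi$ is not uniquely decomposable, and the
theorem follows from Proposition~\ref{P:KS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sol}]
We use the description in \cite[Section~2]{HL22}. Every Benson--Solomon system
is isomorphic to $\F_l=\F_{\Sol}(5^{2^l})$ for some $l\geq0$. The Sylow groups
$S_l$ of these systems form an increasing chain, whose union $S$ is discrete
$2$-toral with identity component $T$ of rank $3$. There is an involution
$s\in S$ inverting $T$, and all involutions of $S_l$ are $\F_l$-conjugate. Let
$t$ be any involution in $T$.

Levi and Oliver \cite[Section~4]{LO02} show that the $2$-completed union of the
classifying spaces of these systems is the space $B\DI(4)$ of \cite{DW93}. In
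particular, there are maps $B\F_l\to B\DI(4)$ whose restrictions to $BS_l$ all
come from a single map $BS\to\hB\Spin(7)\to B\DI(4)$. Here $S$ is a maximal
discrete $2$-toral subgroup of $\Spin(7)$, and the second map is a monomorphism.
Composing with a unitary embedding of $\DI(4)$, we obtain a faithful
representation $V$ of $S$ and elements $\rho_l\in\V(B\F_l)$ with
$(\rho_l)_{S_l}\cong V|_{S_l}$.

Thus Hypothesis~\ref{H:modular} holds. The finite group $S^*$ of
Notation~\ref{N:choices} lies in $S_l$ for all large $l$. For those $l$, apply
Proposition~\ref{P:modular} with $S'=S_l$, and then Proposition~\ref{P:KS}.
\end{proof}

\section{Centralizers of the rotation group}\label{S:so3}

In this last section $p=2$. The group $SO(3)$ is assembled $2$-locally from the
involution centralizer $O(2)$ and the constrained normalizer $\Sigma_4$ of a four
group, just as a Benson--Solomon system is generated by the two local subsystems
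used in \cite{HL22}. We compute the centralizer of the constrained piece and
intersect it with that of the other piece.

\begin{notation}\label{N:so3}
Let $G\cong\Sigma_4$ be the rotation group of a cube, and let $O(2)\leq SO(3)$ be
the stabilizer of an axis through two opposite faces. Set
$D=G\cap O(2)\cong D_8$ and $S=TD$, where $T$ is the $2$-power torsion in
$SO(2)$. The irreducible representations of $S$ are the trivial one, the
nontrivial character $\delta$ of $S/T$, and the representations
$\theta_j=\theta_{-j}$ induced from the nonzero $j\in\ZZ_2=\Hom(T,\CC^\times)$.
Call $\theta_j$ \emph{odd} if $j$ is a unit. Call $\delta$ and the remaining
$\theta_j$ \emph{even}. The trivial representation is neither.

For a representation of $S$ with multiplicities $n_\chi$, write $n_0$ for the
multiplicity of the trivial representation, and set
\[
L_\odd=\prod_{\chi\text{ odd}}U(n_\chi),\qquad
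L_\ev=\prod_{\chi\text{ even}}U(n_\chi).
\]
The representation is \emph{balanced} if the odd multiplicities and the even
multiplicities have the same sum $k$. In that case both groups are block diagonal
subgroups of $U(k)$.
\end{notation}

\begin{theorem}\label{T:so3}
The map $\alpha\mapsto\alpha_S$ is a bijection from $\V(BSO(3))$ to the set of
classes of balanced representations of $S$. For each $\alpha$,
\[
BC(\alpha)\simeq\hB U(n_0)\times\bigl(\hB L_\odd\times_{\hB U(k)}\hB L_\ev\bigr).
\]
The centralizer $C(\alpha)$ is $\FF_2$-finite if and only if $L_\odd=U(k)$ or
$L_\ev=U(k)$.
\end{theorem}

Let $\varepsilon$ be the sign character of $G$ and $\tau$ its natural
three-dimensional representation. Call a representation of $G$ \emph{reduced} if
it is a sum of copies of $1$, $\varepsilon$, $\tau$ and $\varepsilon\tau$.

\begin{lemma}\label{L:S4}
The natural map $\coprod_V\hB U_G(V)\to\Map(BG,\hB U(n))$ is a homotopy
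equivalence, where $V$ runs over the classes of reduced representations of
dimension $n$.
\end{lemma}
\begin{proof}
Let $E=O_2(G)$ and $A=O^2(G)\cong A_4$. We have
\[
\Map(BA,\hB U(n))\simeq\Map(BE,\hB U(n))^{h(A/E)}.
\]
By Lemma~\ref{L:DZ}, the $A/E$-invariant components of $\Map(BE,\hB U(n))$
correspond to the restrictions of the representations $a\cdot1\oplus b\tau$ with
$a+3b=n$. Such a component is $\hB(U(a)\times U(b)^3)$, and $A/E$ acts on its
homotopy groups by permuting the last three factors cyclically. By
Lemma~\ref{L:coprime}, the homomorphisms $A\times U(a)\times U(b)\to U(n)$
therefore induce an equivalence
\[
\coprod_{a+3b=n}\hB(U(a)\times U(b))\longrightarrow\Map(BA,\hB U(n)).
\]
These homomorphisms extend to $G\times U(a)\times U(b)$. So, viewing $BA$ as a
double covering of $BG$, the equivalence is $G/A$-equivariant for the trivial
action on its source. Taking homotopy fixed points gives
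\[
\coprod_{a+3b=n}\Map\bigl(B(G/A),\hB(U(a)\times U(b))\bigr)
\simeq\Map(BG,\hB U(n)).
\]
By Lemma~\ref{L:DZ}, the components on the left are the spaces
$\hB(U(a_+)\times U(a_-)\times U(b_+)\times U(b_-))$ with $a=a_++a_-$ and
$b=b_++b_-$. On such a component, the equivalence is the natural map for
$V=a_+\cdot1\oplus a_-\varepsilon\oplus b_+\tau\oplus b_-\varepsilon\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:so3}]
By a theorem of Dwyer, Miller and Wilkerson \cite{DMW87} (see also \cite{BCGLS}),
the homotopy pushout of $BO(2)\leftarrow BD\to BG$ maps to $BSO(3)$ by a mod $2$
equivalence. Also $BS\to BO(2)$ is a mod $2$ equivalence. So, with $Z=\hB U(n)$,
\begin{equation}\label{E:pullback}
\Map(BSO(3),Z)\simeq\Map(BS,Z)\times_{\Map(BD,Z)}\Map(BG,Z).
\end{equation}
Fix an $n$-dimensional representation $V$ of $S$, and let $M$ be the part of this
pullback that lies over the component of $V$ in $\Map(BS,Z)$.

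The irreducible representations of $D$ are $1$, $\varepsilon$, $\delta$,
$\varepsilon\delta$, and one more, $\theta$, of dimension two. The restrictions
from $G$ and from $S$ are given by
\[
\tau|_D=\theta\oplus\delta,\qquad
\varepsilon\tau|_D=\theta\oplus\varepsilon\delta,\qquad
\theta_j|_D=
\begin{cases}
\theta& j\text{ odd},\\
\varepsilon\oplus\varepsilon\delta& j\equiv2\bmod4,\\
1\oplus\delta& j\equiv0\bmod4.
\end{cases}
\]
Let $m_\xi$ be the multiplicity of $\xi$ in $V|_D$. Then $m_\theta$ is the sum of
the odd multiplicities of $V$, and $m_\delta+m_{\varepsilon\delta}$ is the sum of
the even ones. Hence $V|_D$ extends to a reduced representation of $G$ if and
only if $V$ is balanced, and the extension is then unique up to isomorphism. By
Lemma~\ref{L:S4}, $M$ is empty unless $V$ is balanced.

Assume that $V$ is balanced, and set
$Q=U(m_1)\times U(m_\varepsilon)\times U(m_\delta)\times U(m_{\varepsilon\delta})$.
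Then $U_D(V)=Q\times U(k)$. The automorphism group of the reduced extension is a
copy of $Q$, embedded in $Q\times U(k)$ as the graph of the homomorphism
$h\colon Q\to U(k)$ that takes the block sum of the last two coordinates. Write
$(g,g')$ for the inclusion
\[
U_S(V)=U(n_0)\times L_\odd\times L_\ev\longrightarrow Q\times U(k).
\]
By Lemmas~\ref{L:DZ} and~\ref{L:S4}, $M$ is the pullback of $\hB(g,g')$ and
$\hB(\mathrm{id},h)$. This is the homotopy equalizer of $\hB g'$ and
$\hB(h\circ g)$. By the restriction formulas, up to conjugation $g'$ is the
projection onto $L_\odd\leq U(k)$, and $h\circ g$ is the projection onto
$L_\ev\leq U(k)$. So $M$ has the homotopy type stated in the theorem. It is
connected because $\hB U(k)$ is simply connected, and this proves the first
statement as well.

If $L_\odd$ or $L_\ev$ equals $U(k)$, then $M$ is the completed classifying space
of a product of unitary groups, so $C(\alpha)$ is $\FF_2$-finite. Otherwise $V$
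has distinct odd constituents $\chi_1,\chi_2$ and distinct even constituents
$\chi_1',\chi_2'$. By the first statement, each $\chi_i\oplus\chi_j'$ underlies
an indecomposable homotopy representation, and
\[
(\chi_1\oplus\chi_1')\oplus(\chi_2\oplus\chi_2')
=(\chi_1\oplus\chi_2')\oplus(\chi_2\oplus\chi_1')
\]
gives two different decompositions of a summand of $\alpha$. By
Proposition~\ref{P:KS}, $C(\alpha)$ is not $\FF_2$-finite.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:examples}]
\textbf{(a)}: The irreducible representation of dimension $2l+1$ restricts to
$\delta^l\oplus\theta_1\oplus\dots\oplus\theta_l$ on $S$, where $\delta^l$ is the
tensor power. So $k=\lceil l/2\rceil$, and both $L_\odd$ and $L_\ev$ are maximal
tori of $U(k)$. The first assertion now follows from Theorem~\ref{T:so3}.

For $l=3$ we have $n_0=0$ and $k=2$. The centralizer is then the completed
homotopy fibre of the map $U(1)^2\times U(1)^2\to U(2)$ given by
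$(x,y)\mapsto xy^{-1}$. The inclusion of $U(1)^2$ in $U(2)$ is homotopic to
$x\mapsto\operatorname{diag}(\det x,1)$. Hence, under $U(2)\cong S^1\times S^3$,
our map is homotopic to $(x,y)\mapsto(\det xy^{-1},1)$. Its homotopy fibre is
$(S^1)^3\times\Omega S^3$.

\textbf{(b)}: Let $\gamma_3$ and $\gamma_4$ be the homotopy representations that
restrict to $\theta_1\oplus\delta$ and $\theta_3\oplus\theta_2$. Set
$\beta=3\gamma_3\oplus4\gamma_4$, of dimension $25$, and $L=U(3)\times U(4)$. By
Theorem~\ref{T:so3}, $BC(\beta)\simeq\hB L\times_{\hB U(7)}\hB L$. The space
$\Map(BSO(3),BC(\beta))$ is a union of components of
$\Map(BSO(3)\times BSO(3),\hB U(25))$. Let $M$ be its part that lies over the
component of $(\gamma_3,\gamma_4)$ in both copies of $\Map(BSO(3),\hB L)$. Then
$M$ is the pullback of two copies of the direct sum map
\[
BC(\gamma_3)\times BC(\gamma_4)\longrightarrow BC(\gamma_3\oplus\gamma_4).
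\]
By Theorem~\ref{T:so3}, the source is $\hB U(1)^2$ and the target is
$\hB U(1)^2\times_{\hB U(2)}\hB U(1)^2$. The target is simply connected with
$\pi_2\cong\ZZ_2^3$. So $M$ is connected, and $\pi_1(M)$ is the cokernel of a
homomorphism $\ZZ_2^2\to\ZZ_2^3$. This group is infinite.
\end{proof}

The example in (b) is a complex analogue of one in \cite{JMO95}, where maps from
$BSO(3)\times BSO(3)$ to $BSO(25)$ are used to show that a map between
classifying spaces is not determined by its restriction to a maximal torus.

\end{document}
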